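\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Densest Packings of Stiefel and Grassmann Manifolds in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to exponential accuracy, the maximum density of packings by many equal chordal balls in complex Grassmann manifolds of large dimension. If $p/n\to\alpha\in(0,1/2]$, every packing of the manifold of $p$-planes in $\C^n$ by a growing number of balls, of any radius, has density at most $e^{-(E+o(1))n^2}$ for an explicit $E=E(\alpha)$, and this exponent is attained. For $\alpha=1/2$ it equals $1/8$. We also find the asymptotically optimal radius of Grassmann, unitary and Stiefel codes for all large sizes $N$ that are subexponential in the dimension, except when $\log N$ is of order $p$ or $p^2$. The optimal radius undergoes phase transitions at these two scales. On the Stiefel manifold its square, divided by $p$, tends successively to $1$, $2-4/\pi$ and $2-\sqrt2$, and the Gilbert--Varshamov bound is exponentially suboptimal. For the unitary group and the Grassmann manifold, the same method solves the packing problem for the geodesic distance in these ranges. The main tool is a Plotkin-type bound, obtained from products of determinants, that applies to distances which are not of negative type.
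\end{abstract}

\section{Introduction}

How much of a space can be filled by disjoint balls of equal radius? On a sphere of high dimension, the answer is classical when the number of balls is large but subexponential. By Rankin's bound~\cite{Rankin} the centers cannot be much farther apart than orthogonal vectors, and random centers are that far apart. To leading order, one radius is optimal throughout this range.

Codes in Grassmann and Stiefel manifolds serve as constellations and precoders in multi-antenna communication, and most of their theory concerns the minimum chordal distance. Conway, Hardin and Sloane~\cite{CHS} embedded the Grassmann manifold in a sphere and imported Rankin's bounds; for Stiefel manifolds see~\cite{JMM}. Gilbert--Varshamov and Hamming bounds, including versions for the geodesic distance, appear in~\cite{BN02,Henkel,Han}. Stronger upper bounds for the chordal distance come from linear programming and from reductions to spherical codes~\cite{BN06,Bachoc,BBL,Roy}. Through these reductions, progress on spherical codes such as~\cite{Salmon} also carries over.

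Pitaval, Wei, Tirkkonen and Hollanti~\cite{PWTH} showed that minimum distance is not the whole packing problem. Two chordal balls first touch at a radius that depends on all the principal angles between their centers. A code of maximum minimum distance may therefore fail to be a densest packing. They bounded this \emph{kissing radius} on both sides in terms of the minimum distance and estimated the volumes of balls. The maximum density itself remained unknown. In high dimension, their two bounds on the radius can differ by a constant factor, and the resulting densities then differ exponentially. Better bounds on the minimum distance cannot close this gap.

In this paper we find the maximum density. For Grassmann manifolds whose rank is proportional to the ambient dimension, we obtain the exact exponent of the largest density over all large code sizes (Theorems~\ref{thm:grass} and~\ref{thm:global}). For both families of manifolds, we obtain the optimal radius at subexponential sizes, as summarized in Table~\ref{tab}. In contrast with the sphere, the answer changes with the size. Small codes do best when they are built from binary codes. This advantage disappears once $\log N/p\to\infty$, and we prove that no other construction can preserve it. On the Stiefel manifold there is an intermediate phase, in which it is asymptotically optimal to give all codewords the same column space.

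The proofs also apply to the geodesic distance. They identify the geodesic distance at which the rate of Grassmann and unitary codes vanishes, and they determine the rate near that point up to a logarithmic factor.

The difficulty is that the kissing radius is governed by a nuclear norm, which is not a positive definite kernel. We show that its exponential is close enough to a product of positive definite determinants. Single determinants of this kind are known as Binet--Cauchy kernels~\cite{WS}, and the integral representation we use to combine them is that of Thorin--Bernstein functions~\cite{SSV}. We are not aware of an earlier use of such products to bound codes. At positive rates we combine them with the Bassalygo--Elias argument and with the spectral form of the linear programming bound~\cite{Bachoc,FT}.

Section II introduces the manifolds, and Section III expresses the packing problem through a single overlap function. Section IV gives the volumes of balls. The main results are in Section V, and Section VI lists what remains open. Proofs are collected in the appendices.

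\begin{table}[t]
\caption{Limit of $\varrho_N^2/p$, where $\varrho_N$ is the largest kissing radius of $N\to\infty$ points, and codes that attain it. The constant $m(\alpha)$ is given in~\eqref{eq:m}.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $\log N\ll p$ & $p\ll\log N\ll p^2$ & $p^2\ll\log N\ll np$\\ \hline
$\G_{n,p}$, $p/n\to\alpha>0$ & $(1-\alpha)/2$ & $(1-m(\alpha))/2$ & (empty range)\\
 & coordinate subspaces & random subspaces & \\ \hline
$\V_{n,p}$, any $n\ge p$ & $1$ & $2-4/\pi$ & $2-\sqrt2$\\
 & diagonal sign matrices & random points of $\U_p$ & random points of $\V_{n,p}$
\end{tabular}
\end{table}

\section{Manifolds, Distances and Overlaps}

Logarithms are natural, and $a\ll b$ means $a/b\to0$. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

The Stiefel manifold is $\V_{n,p}=\{Y\in\C^{n\times p}:Y^HY=I\}$, with chordal distance $d_c(Y,Z)=\|Y-Z\|_F$. The unitary group is $\U_n=\V_{n,n}$. The Grassmann manifold $\G_{n,p}$ consists of the column spaces of such matrices, and there we assume $p\le n/2$ and write $q=n-p$. Its chordal distance is $d_c^2=\sum_i\sin^2\theta_i$, where the $\theta_i$ are the principal angles. We denote a subspace by any of its Stiefel representatives. Each manifold carries a $\U_n$-invariant probability measure $\mu$ and a base point $Y_0=(I_p\ 0)^T$.

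For two points $Y,Z$ put
\begin{equation}
A=Y^HZ,\qquad
X=\begin{cases}A^HA&\text{on }\G_{n,p},\\[2pt]
\frac14(Y+Z)^H(Y+Z)=\frac14(2I+A+A^H)&\text{on }\V_{n,p}.\end{cases}
\end{equation}
The eigenvalues $x_1,\dots,x_p$ of $X$ lie in $[0,1]$. On $\G_{n,p}$ they are $\cos^2\theta_i$. On $\U_n$ they are $\cos^2(\theta_i/2)$, where $e^{i\theta_i}$ are the eigenvalues of $A$ and $|\theta_i|\le\pi$. On both of these manifolds the geodesic distance is $d_g^2=\sum_i\theta_i^2$.

For a function $f$ on $[0,1]$, define the \emph{overlap}
\begin{equation}
S_f(Y,Z)=\frac1p\sum_{i=1}^pf(x_i).
\end{equation}
We use the two functions
\begin{equation}
f_1(x)=\sqrt x,\qquad f_2(x)=1-\frac4{\pi^2}\arccos^2\!\sqrt x,
\end{equation}
and omit the subscript $f$ when $f=f_1$. Both satisfy $f(0)=0$, $x\le f(x)\le1$ and $f'\ge1/3$. The second describes the geodesic distance:
\begin{equation}\label{eq:geo}
d_g^2=\tfrac{\pi^2}{4}\,p\,(1-S_{f_2})\ \text{ on }\G_{n,p},\qquad d_g^2=\pi^2n\,(1-S_{f_2})\ \text{ on }\U_n.
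\end{equation}

Let $p/n\to\alpha\in(0,1/2]$. For two independent uniform points of $\G_{n,p}$, the empirical distribution of the $x_i$ converges in probability to the Wachter law~\cite{Wachter,Collins}
\begin{equation}\label{eq:wachter}
d\omega_\alpha(x)=\frac{\sqrt{x(x_+-x)}}{2\pi\alpha\,x(1-x)}\,dx,\qquad 0<x<x_+=4\alpha(1-\alpha).
\end{equation}
Its first two moments are $\alpha$ and $\alpha^2(2-\alpha)$. Write $m_f(\alpha)=\int f\,d\omega_\alpha$. The substitution $y^2=x_+-x$ gives
\begin{equation}\label{eq:m}
m(\alpha)=\frac{2\sqrt{\alpha(1-\alpha)}-(1-2\alpha)\arccos(1-2\alpha)}{\pi\alpha}.
\end{equation}
The law $\omega_{1/2}$ is that of $\cos^2(\theta/2)$ with $\theta$ uniform on the circle. Thus $m(1/2)=2/\pi$ and $m_{f_2}(1/2)=2/3$, and the mean of $S_f$ on $\U_n$ is exactly $m_f(1/2)$.

\section{The Packing Problem}

\subsection{Kissing Radius and Density}

Let $B(r)$ be a chordal ball of radius $r$. Following~\cite{PWTH}, the kissing radius $\varrho$ of a code $\Cc$ of $N$ points is the supremum of the radii for which the balls around the codewords are disjoint. The density of $\Cc$ is $N\mu(B(\varrho))$. We write $\varrho_N$ and $\Delta_N=N\mu(B(\varrho_N))$ for the maxima over all codes of size $N$.

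Let $\sigma_f(\Cc)$ be the largest value of $S_f$ on two distinct codewords. Let $N_f(\sigma)$ be the largest size of a code with $\sigma_f(\Cc)\le\sigma$. The next lemma puts the midpoints described in~\cite{PWTH} into closed form.

\begin{Lem}\label{lem:mid}
The kissing radius of a code satisfies
\begin{equation}\label{eq:kiss}
\varrho^2=\tfrac p2\,(1-\sigma(\Cc))\ \text{ on }\G_{n,p},\qquad \varrho^2=2p\,(1-\sigma(\Cc))\ \text{ on }\V_{n,p}.
\end{equation}
\end{Lem}

The proof is in Appendix~\ref{app:basic}. On $\G_{n,p}$, the overlap $S=\|Y^HZ\|_*/p$ is the fidelity between the normalized projections~\cite{BJL}. Maximizing density is therefore the same as packing for the Bures distance, which is the design criterion proposed for noncoherent constellations in~\cite{GD}.

The lemma also confirms a conjecture of~\cite{PWTH}. On $\V_{n,p}$ we have $d_c^2=4\sum_i(1-x_i)$, and every list of $x_i\in[0,1]$ already occurs in $\U_p$. Hence the upper bound on $\varrho$ in terms of the minimum distance, proved for unitary groups in~\cite[Prop.~1]{PWTH}, holds on every Stiefel manifold.

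\subsection{The Gilbert--Varshamov Bound}

Adding codewords greedily gives
\begin{equation}\label{eq:GV}
N_f(\sigma)\ge\frac1{\mu\{Z:S_f(Y_0,Z)>\sigma\}}.
\end{equation}
Let $\bar S_f$ be the mean of $S_f(Y_0,\cdot)$ under $\mu$.

\begin{Lem}\label{lem:GV}
There is an absolute constant $c_0>0$ with the following property. For $f=f_1$ on every manifold, and for $f=f_2$ on $\G_{n,p}$ and $\U_n$,
\begin{equation}
\mu\{|S_f(Y_0,\cdot)-\bar S_f|>\eps\}\le2e^{-c_0\eps^2np},\qquad\text{and hence}\qquad N_f(\bar S_f+\eps)\ge\tfrac12e^{c_0\eps^2np}.
\end{equation}
\end{Lem}

This is also proved in Appendix~\ref{app:basic}.

\section{Volumes of Balls}

The balls that occur in optimal packings have exponentially small measure, so we need their large-deviation exponents. Define
\begin{equation}\label{eq:E}
E_\alpha(\rho)=\alpha(1-\alpha)\Big(\frac12+\log\frac{1-\alpha}{\rho}\Big)+\frac{\alpha^2\log\alpha+(1-\alpha)^2\log(1-\alpha)}2 .
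\end{equation}

\begin{Lem}\label{lem:vol}
Let $n\to\infty$ and $r^2/p\to\rho>0$.
\begin{itemize}
\item[(a)] On $\G_{n,p}$, if $p/n\to\alpha\in(0,1/2]$ and $\rho\le(1-\alpha)/2$, then $n^{-2}\log\mu(B(r))\to-E_\alpha(\rho)$.
\item[(b)] On $\U_n$, if $\rho\le1$, then $n^{-2}\log\mu(B(r))\to-\frac14+\frac12\log\rho$.
\item[(c)] On $\V_{n,p}$, if $p\ll n$ and $\rho<2$, then $(np)^{-1}\log\mu(B(r))\to\log\big(1-(1-\rho/2)^2\big)$.
\end{itemize}
\end{Lem}

These follow from standard random matrix results, as shown in Appendix~\ref{app:vol}. Part (a) says that the small-ball formula of~\cite{DLR}, which is exact only for $r\le1$, has the right exponent at every radius we need.

\section{Optimal Kissing Radius and Density}

\subsection{A Determinantal Plotkin Bound}

If $S_f$ were a positive definite kernel, every large code would contain a pair whose overlap is almost $\bar S_f$ or more. This is false, as the first column of Table~\ref{tab} shows. On $\G_{n,p}$ and $\U_n$ it becomes true once $\log N/p$ is large. For $\lambda\ge1$ put
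\begin{equation}
\eta(\lambda)=\frac{3+\log(1+\lambda^2)}{\lambda}.
\end{equation}

\begin{Prop}\label{prop:plotkin}
Let $f\in\{f_1,f_2\}$, let $\lambda\ge1$, and let $\Cc$ be a code of size $N\ge2e^{\lambda p}$.
\begin{itemize}
\item[(a)] Suppose $\Cc\subset\G_{n,p}$, and let $\Gamma$ be a closed subgroup of $\U_n$. Let $Y'$ and $Z'$ be independent, each obtained by applying a Haar-random element of $\Gamma$ to a uniformly chosen codeword. Then
\[\sigma_f(\Cc)\ge\Ex\,S_f(Y',Z')-\eta(\lambda).\]
In particular, $\Gamma=\U_n$ gives $\sigma_f(\Cc)\ge\bar S_f-\eta(\lambda)$.
\item[(b)] Suppose $\Cc\subset\V_{n,p}$, with any $n\ge p$. Then $\sigma_f(\Cc)\ge m_f(1/2)-\eta(\lambda)$. If $\lambda\ge15$, two distinct codewords satisfy
\begin{equation}\label{eq:defect}
S(Y,Z)-\frac{D(Y,Z)}{200}\ge\frac2\pi-\eta(\lambda),\qquad\text{where } D(Y,Z)=1-\frac{\|Y^HZ\|_F^2}p .
\end{equation}
Moreover, $\bar S\ge\frac2\pi+\frac1{200}(1-p/n)$ on $\V_{n,p}$.
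\end{itemize}
\end{Prop}

The proof is in Appendix~\ref{app:plotkin}. For $f_1$ on $\G_{n,p}$, it rests on the fact that
\[
\prod_{i=1}^p\frac{\sinh(\lambda\cos\theta_i)}{\lambda\cos\theta_i}
\]
is a positive definite kernel for every $\lambda$.

\subsection{Grassmann Manifolds}

In this subsection $p/n\to\alpha\in(0,1/2]$, and
\[\rho_1=\frac{1-\alpha}2,\qquad \rho_2=\frac{1-m(\alpha)}2<\rho_1 .\]

\begin{Thm}\label{thm:grass}
Let $N\to\infty$ on $\G_{n,p}$.
\begin{itemize}
\item[(a)] If $\log N\ll n$, then $\varrho_N^2/p\to\rho_1$ and $\Delta_N=e^{-(E_\alpha(\rho_1)+o(1))n^2}$.
\item[(b)] If $n\ll\log N\ll n^2$, then $\varrho_N^2/p\to\rho_2$ and $\Delta_N=e^{-(E_\alpha(\rho_2)+o(1))n^2}$.
\end{itemize}
\end{Thm}

The proof is in Appendix~\ref{app:phases}. For $\alpha=1/2$ the two exponents are $1/8$ and $\frac18-\frac14\log(2-4/\pi)\approx0.205$.

Larger codes have smaller balls but exponentially many more of them, so they might be denser. The next theorem shows that they are not.

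\begin{Thm}\label{thm:global}
For every sequence $N\to\infty$, with no restriction on its growth,
\begin{equation}\label{eq:global}
\Delta_N\le e^{-(E_\alpha(\rho_1)+o(1))n^2}.
\end{equation}
More precisely, at positive rates one has, for each fixed $\sigma\in[m(\alpha),1)$,
\begin{equation}\label{eq:elias}
\limsup_{n\to\infty}\frac{\log N(\sigma)}{n^2}\le\alpha(1-\alpha)\log\frac{1-\alpha}{1-\sigma}.
\end{equation}
\end{Thm}

The proof is in Appendix~\ref{app:global}. By Theorem~\ref{thm:grass}(a), the bound~\eqref{eq:global} is sharp. Coordinate subspaces indexed by a constant-weight code are thus, to exponential accuracy, the densest packings of $\G_{n,p}$ by many equal balls. The Hamming bound of~\cite{PWTH} is the statement $\Delta_N\le1$, and~\eqref{eq:global} improves it exponentially for all large $N$.

\subsection{Stiefel Manifolds and the Unitary Group}

\begin{Thm}\label{thm:stiefel}
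Let $N\to\infty$ on $\V_{n,p}$, with any $n\ge p$. Then $\varrho_N^2/p\to2(1-\sigma)$, where
\begin{equation}
\sigma=\begin{cases}1/2&\text{if }\log N\ll p,\\ 2/\pi&\text{if }p\ll\log N\ll p^2,\\ 1/\sqrt2&\text{if }p^2\ll\log N\ll np.\end{cases}
\end{equation}
If $p\ll n$, then $\Delta_N=(1-\sigma^2)^{(1+o(1))np}$ in all three cases. On $\U_n$, the density is $e^{-(1/4+o(1))n^2}$ in the first case and $e^{-(\frac14-\frac12\log(2-4/\pi)+o(1))n^2}$ in the second.
\end{Thm}

The proof is in Appendix~\ref{app:phases}. In all three cases the best squared minimum chordal distance is $(2+o(1))p$, so that distance detects neither transition. At this value, the upper and lower bounds on $\varrho^2/p$ in~\cite{PWTH} tend to $1$ and $2-\sqrt2$. Each is the true optimum in one range of sizes, and neither is in the middle range.

The middle range also shows that greedy packing can fail badly.

\begin{Cor}\label{cor:GV}
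Fix $\beta<1$, let $p\to\infty$ with $p/n\le\beta$, and put $\sigma=2/\pi+(1-\beta)/400$. On $\V_{n,p}$ the right side of~\eqref{eq:GV} tends to $1$, whereas $N(\sigma)\ge e^{cp^2}$ for some $c=c(\beta)>0$.
\end{Cor}

Indeed, $\bar S\ge\sigma+(1-\beta)/400$ by Proposition~\ref{prop:plotkin}(b), so Lemma~\ref{lem:GV} gives the first claim. The same lemma applied to $Y_0\,\U_p\subset\V_{n,p}$ gives the second. When $n=O(p)$, the Gilbert--Varshamov density at this radius is therefore beaten by a factor exponential in the dimension of the manifold.

\subsection{Geodesic Distance}

Let $\delta_N$ be the largest minimum geodesic distance of a code of size $N$. Geodesic balls of radius $\delta_N/2$ form an optimal packing.

\begin{Thm}\label{thm:geo}
Let $N\to\infty$, and on $\G_{n,p}$ let $p/n\to\alpha\in(0,1/2]$.
\begin{itemize}
\item[(a)] If $\log N\ll n$, then $\delta_N^2/p\to\frac{\pi^2}4(1-\alpha)$ on $\G_{n,p}$, and $\delta_N^2/n\to\pi^2/2$ on $\U_n$.
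\item[(b)] If $n\ll\log N\ll n^2$, then $\delta_N^2/p\to\int\arccos^2\!\sqrt x\,d\omega_\alpha(x)$ on $\G_{n,p}$, and $\delta_N^2/n\to\pi^2/3$ on $\U_n$.
\end{itemize}
\end{Thm}

This is proved together with Theorems~\ref{thm:grass} and~\ref{thm:stiefel}.

\subsection{Rates near the Critical Radius}

The last result shows that the middle phase ends exactly when the rate becomes positive.

\begin{Thm}\label{thm:rate}
\begin{itemize}
\item[(a)] Consider $\G_{n,p}$ with $p/n\to\alpha\in(0,1/2]$, or $\U_n$ with $\alpha=1/2$. Let $f\in\{f_1,f_2\}$ and $m=m_f(\alpha)$. There are $c_1,c_2>0$, depending only on $\alpha$, such that for every small $\eps>0$ and all large $n$,
\[
\log N_f(m-\eps)\le c_2\,\frac{\log(1/\eps)}{\eps}\,n,\qquad
c_1\eps^2n^2\le\log N_f(m+\eps)\le c_2\,\eps^2\log(1/\eps)\,n^2 .
\]
\item[(b)] There are absolute constants $c_1,c_2>0$ such that on $\V_{n,p}$, for every small $\eps>0$, all large $p$ and all $n\ge p$,
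\[
c_1\eps^2p^2\le\log N(2/\pi+\eps)\le c_2\,\eps\log(1/\eps)\,p^2 .
\]
\end{itemize}
\end{Thm}

The proof is in Appendix~\ref{app:rate}. The factor $\log(1/\eps)$ between the two bounds on $N_f(m+\eps)$ in (a) is the same as the classical gap between the Gilbert--Varshamov and linear programming bounds for spherical codes.

\section{Conclusion}

We found the exponent of the maximum packing density of Grassmann manifolds of proportional rank, and the optimal radii of Grassmann, unitary and Stiefel codes in the ranges of Table~\ref{tab}. Three questions are not settled here. We do not know the optimal radius inside the transition windows, where $\log N$ is of order $p$ or $p^2$. We do not know the exact rate at a fixed radius below the critical one, which is also open for spheres. Finally, the bound for all code sizes in Theorem~\ref{thm:global} is proved only for Grassmann manifolds, and it is natural to ask whether $e^{-(1/4+o(1))n^2}$ is its analogue for $\U_n$.

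\appendices

\section{Proofs of Lemmas~\ref{lem:mid} and~\ref{lem:GV}}\label{app:basic}

\subsection{Kissing Radius}

Balls of radius $r$ around $Y$ and $Z$ meet exactly when $r\ge r(Y,Z):=\min_M\max\{d_c(M,Y),d_c(M,Z)\}$.

On $\V_{n,p}$, put $W=Y+Z$, so that $\|W\|_*=2pS$. For every $M$,
\[
d_c^2(M,Y)+d_c^2(M,Z)=4p-2\re\Tr M^HW\ge4p(1-S).
\]
If $W$ has full rank, equality holds for $M=W(W^HW)^{-1/2}$. This $M$ is equidistant from $Y$ and $Z$, because $W^H(Y-Z)=A^H-A$ is skew-Hermitian and so $\re\Tr M^H(Y-Z)=0$. Hence $r(Y,Z)^2=2p(1-S)$. The general case follows by continuity, since $Y+e^{it}Z$ has full rank for all small $t\ne0$.

On $\G_{n,p}$, the $p$ largest eigenvalues of $YY^H+ZZ^H$ are $1+\cos\theta_i$. Therefore
\[
d_c^2(M,Y)+d_c^2(M,Z)=2p-\Tr M^H(YY^H+ZZ^H)M\ge p(1-S).
\]
The geodesic midpoint makes the angles $\theta_i/2$ with both subspaces. Its squared distance from each is $\sum_i\sin^2(\theta_i/2)=p(1-S)/2$. \hfill$\square$

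\subsection{Concentration}

A function on $\U_n$ that is $L$-Lipschitz in the Frobenius norm exceeds its mean by $t$ with probability at most $\exp(-nt^2/(12L^2))$~\cite{Meckes}. It suffices to show that $Z\mapsto pS_f(Y_0,Z)$ is $2\sqrt p$-Lipschitz in $\|\cdot\|_F$.

For $f_1$ this function is $\|Y_0^HZ\|_*$ or $\frac12\|Y_0+Z\|_*$, and $\|\cdot\|_*\le\sqrt p\,\|\cdot\|_F$. For $f_2$, use~\eqref{eq:geo} and $d_g(Z,Z')\le\frac\pi2\|Z-Z'\|_F$, together with the diameters $\frac\pi2\sqrt p$ of $\G_{n,p}$ and $\pi\sqrt n$ of $\U_n$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:vol}}\label{app:vol}

\subsection{Grassmann Manifold}

Let $\Bb=\{T\in\C^{q\times p}:\|T\|\le1\}$. For $T\in\Bb$ put
\begin{equation}\label{eq:chart}
Y_T=\begin{pmatrix}C_T\\T\end{pmatrix},\qquad C_T=(I-T^HT)^{1/2}.
\end{equation}
The squared singular values of $T$ are the numbers $y_i=\sin^2\theta_i$ for the pair $(Y_0,Y_T)$, so $d_c(Y_0,Y_T)=\|T\|_F$.

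The map $T\mapsto Y_T$ sends normalized Lebesgue measure on $\Bb$ to $\mu$. Indeed, both measures are invariant under the stabilizer $\U_p\times\U_q$ of $Y_0$. Under both, the $y_i$ have density proportional to $\prod_iy_i^{n-2p}\prod_{i<j}(y_i-y_j)^2$ on $[0,1]^p$~\cite{JC,DLR}. Consequently
\begin{equation}\label{eq:flat}
\mu(B(r))=c_{n,p}\,r^{2pq}\,\Pr\{\|T\|\le1\},\qquad c_{n,p}=\frac1{(pq)!}\prod_{i=1}^p\prod_{j=1}^q(i+j-1),
\end{equation}
where $T$ is uniform in the Frobenius ball of radius $r$. The constant is the one found for $r\le1$ in~\cite{DLR}. Stirling's formula and
\[
\int_0^\alpha\!\!\int_0^{1-\alpha}\log(u+v)\,dv\,du=-\tfrac32\alpha(1-\alpha)-\tfrac12\big(\alpha^2\log\alpha+(1-\alpha)^2\log(1-\alpha)\big)
\]
give, for every $\rho>0$,
\begin{equation}\label{eq:flatexp}
n^{-2}\log\big(c_{n,p}(\rho p)^{pq}\big)\to-E_\alpha(\rho).
\end{equation}

A Gaussian $q\times p$ matrix with entries of unit variance has operator norm $(1+o(1))(\sqrt p+\sqrt q)$ in probability~\cite{BS}. So if $T$ is uniform in the ball of radius $\sqrt{\rho p}$, then
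\begin{equation}\label{eq:opnorm}
\|T\|^2/\rho\to\big(1+\sqrt{\alpha/(1-\alpha)}\big)^2\le4
\end{equation}
in probability. The law of the left side does not depend on $\rho$. Since $(\sqrt\alpha+\sqrt{1-\alpha})^2\le2$, the probability in~\eqref{eq:flat} tends to $1$ whenever $\rho<(1-\alpha)/2$. The endpoint follows from~\eqref{eq:flat} and monotonicity in $r$.

\subsection{Unitary Group}

The ball is $\{U:\re\Tr U\ge n-r^2/2\}$. By the Gross--Witten formula~\cite{GW}, proved in~\cite{Johansson}, $n^{-2}\log\Ex\,e^{\gamma n\re\Tr U}$ tends to $\gamma^2/4$ for $|\gamma|\le1$, and to $|\gamma|-\frac12\log|\gamma|-\frac34$ otherwise. This limit is differentiable, so the G\"artner--Ellis theorem applies. For $\rho\le1$, the Legendre transform at $1-\rho/2$ is attained at $\gamma=1/\rho$ and equals $\frac14-\frac12\log\rho$.

\subsection{Stiefel Manifold}

For $n\ge2p$, the matrix $A=Y_0^HZ$ has density proportional to $\det(I-A^HA)^{n-2p}$ on the operator-norm unit ball $\Bb'$ of $\C^{p\times p}$~\cite{Collins}. Fix $t\in(0,1)$ and a small $\eps>0$.

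If $\re\Tr A\ge tp$, then $\|A\|_F^2\ge t^2p$, so $\det(I-A^HA)\le(1-t^2)^p$. The sets $\eps\Bb'$ and $(t+\eps)I+\eps\Bb'$ have relative volume $\eps^{2p^2}$, and the second lies in $\{\re\Tr A\ge tp\}$. Using the first to bound the normalizing constant from below, we obtain
\[
\eps^{2p^2}\big(1-(t+2\eps)^2\big)^{p(n-2p)}\le\mu\{\re\Tr A\ge tp\}\le\eps^{-2p^2}\Big(\frac{1-t^2}{1-\eps^2}\Big)^{p(n-2p)}.
\]
Take logarithms, divide by $np$, let $n/p\to\infty$ and then $\eps\to0$. The case $t=1-\rho/2$, with monotonicity in $t$, gives (c). \hfill$\square$

\section{Proof of Proposition~\ref{prop:plotkin}}\label{app:plotkin}

We use that positive definite kernels are closed under sums, products, complex conjugation and pointwise limits.

\subsection{Approximation by Logarithms}

Let $s(u)=\pi^2u^2$ for $f_1$ and $s(u)=\sinh^2(\pi^2u/4)$ for $f_2$. Then
\begin{equation}\label{eq:rep}
f(x)=\int_0^\infty\log\Big(1+\frac x{s(u)}\Big)\,du .
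\end{equation}
Both sides vanish at $x=0$, and their derivatives agree because
\[
\int_0^\infty\frac{du}{\pi^2u^2+x}=\frac1{2\sqrt x},\qquad
\int_0^\infty\frac{dv}{\sinh^2v+\cos^2\theta}=\frac\theta{\sin\theta\cos\theta}.
\]
For the second integral, substitute $w=\tanh v$.

Put $s_k=s(k/\lambda)$ and $\tilde f(x)=\lambda^{-1}\sum_{k\ge1}\log(1+x/s_k)$. The integrand in~\eqref{eq:rep} decreases in $u$, and $s(u)\ge u^2$. Hence, on $[0,1]$,
\begin{equation}\label{eq:approx}
0\le f-\tilde f\le\int_0^{1/\lambda}\log(1+u^{-2})\,du\le\eta(\lambda)-\frac1\lambda .
\end{equation}

We will use the following observation twice. Suppose a real kernel $K$ satisfies $K(Y,Y)\le e^{\lambda p}$, and its average over $\Cc\times\Cc$ is at least $\kappa\ge1$. As $N\ge2e^{\lambda p}$, the diagonal contributes at most $1/2$ to this average. Some pair of distinct codewords therefore has $K\ge\kappa/2$, and so
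\begin{equation}\label{eq:pair}
\frac{\log K(Y,Z)}{\lambda p}\ge\frac{\log\kappa}{\lambda p}-\frac1\lambda .
\end{equation}

\subsection{Grassmann Manifold}

Let $P=YY^H$ and $Q=ZZ^H$, and let $\wedge^j$ denote the $j$th exterior power. For $s>0$,
\[
\det(I+X/s)=\sum_{j=0}^ps^{-j}\|{\wedge^j}A\|_F^2=\sum_{j=0}^ps^{-j}\Tr\big((\wedge^jP)(\wedge^jQ)\big)
\]
is positive definite. So is
\begin{equation}\label{eq:K}
K_\lambda=\prod_{k\ge1}\det(I+X/s_k)=\exp(\lambda pS_{\tilde f}).
\end{equation}
It satisfies $1\le K_\lambda\le\exp(\lambda pS_f)\le e^{\lambda p}$.

The functional $\nu\mapsto\iint K_\lambda\,d\nu\,d\nu$ is convex and $\U_n$-invariant. It cannot increase when the uniform measure on $\Cc$ is averaged over $\Gamma$. By Jensen's inequality, the average of $K_\lambda$ over $\Cc\times\Cc$ is thus at least
\[
\Ex\,K_\lambda(Y',Z')\ge\kappa:=\exp\big(\lambda p\,\Ex\,S_{\tilde f}(Y',Z')\big).
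\]
Now~\eqref{eq:approx} and~\eqref{eq:pair} give (a).

\subsection{Stiefel Manifold}

Define $t_k\in(0,1)$ by $s_k=(1-t_k)^2/(4t_k)$, and set
\[
L=\prod_{k\ge1}\frac{|\det(I+t_kA)|^2}{(1-t_k)^{2p}},\qquad \kappa=\prod_{k\ge1}(1-t_k)^{-2p}.
\]
The products converge uniformly, since $t_k\le1/(4s_k)$ is summable. We have
\[
\det(I+tA)=1+\sum_{j\ge1}t^j\Tr\big((\wedge^jY)^H(\wedge^jZ)\big),
\]
which is $1$ plus a positive definite kernel. Hence $L-\kappa$ is positive definite, and the average of $L$ over $\Cc\times\Cc$ is at least $\kappa$.

If $x=\cos^2(\theta/2)$, then $1+x/s_k=|1+t_ke^{i\theta}|^2/(1-t_k)^2$. The mean of $\log|1+t_ke^{i\theta}|$ over the circle is $0$, so
\begin{equation}\label{eq:kappa}
\log\kappa=\lambda p\int\tilde f\,d\omega_{1/2}.
\end{equation}

To bound $L$ from above, drop the index $k$ and use the identity
\[
(1-t)^2(I+X/s)=(I+tA)^H(I+tA)+t^2(I-A^HA).
\]
The left side is at most $(1+t)^2I$, and the last term is positive semidefinite with trace $t^2pD$. Concavity of $\log\det$ gives
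\[
\log\frac{|\det(I+tA)|^2}{(1-t)^{2p}}\le\log\det(I+X/s)-\Big(\frac t{1+t}\Big)^2pD .
\]
Summing over $k$ yields $\log L\le\lambda pS_f$. With~\eqref{eq:approx}, \eqref{eq:pair} and~\eqref{eq:kappa}, this proves the first claim of (b).

Now let $f=f_1$ and $\lambda\ge15$. At least $\lambda/4$ indices satisfy $k\le\lambda/\pi$. For these, $s_k\le1$, so $t_k\ge3-2\sqrt2>1/6$ and $t_k/(1+t_k)>1/7$. Therefore
\begin{equation}\label{eq:Ldefect}
\log L\le\lambda p\,(S-D/200),
\end{equation}
and~\eqref{eq:defect} follows in the same way.

Finally, let $Z$ be uniform. Then $A$ and $e^{i\theta}A$ have the same law, and the eigenvalues of $t_kA$ lie in the open unit disc. Hence $\Ex\log|\det(I+t_kA)|=0$ and $\Ex\log L=\log\kappa$. Also $\Ex D=1-p/n$. Taking expectations in~\eqref{eq:Ldefect} and letting $\lambda\to\infty$ proves the bound on $\bar S$. \hfill$\square$

\section{Proofs of Theorems~\ref{thm:grass}, \ref{thm:stiefel} and~\ref{thm:geo}}\label{app:phases}

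Let $\sigma_f^*$ be the minimum of $\sigma_f(\Cc)$ over codes of size $N$. We find its limit in each range. The radii then follow from~\eqref{eq:kiss} and~\eqref{eq:geo}. The densities follow from Lemma~\ref{lem:vol}, because $\log N\ll np$ in every case.

\subsection{The Range $\log N\ll p$}

We claim that $\sigma_f^*\to\alpha$ on $\G_{n,p}$ and $\sigma_f^*\to1/2$ on $\V_{n,p}$.

Since $f(x)\ge x$, we have $S_f\ge\Tr X/p$. On $\G_{n,p}$, the sum of $\Tr X$ over $\Cc\times\Cc$ is $\|\sum_YYY^H\|_F^2\ge N^2p^2/n$. On $\V_{n,p}$ it is $\frac12N^2p+\frac12\|\sum_YY\|_F^2$. Removing the diagonal terms shows that every code satisfies
\begin{equation}\label{eq:rankin}
\sigma_f(\Cc)\ge\frac pn-\frac1N\ \text{ on }\G_{n,p},\qquad\sigma_f(\Cc)\ge\frac12-\frac1N\ \text{ on }\V_{n,p}.
\end{equation}

For the converse, take coordinate subspaces in $\G_{n,p}$, and the matrices $Y_0\operatorname{diag}(\pm1,\dots,\pm1)$ in $\V_{n,p}$. All $x_i$ are then $0$ or $1$, so $pS_f$ counts common coordinates or agreeing signs. By Hoeffding's inequality, for sampling without and with replacement respectively, a random such point has overlap above $p/n+\eps$, or above $1/2+\eps$, with a given one with probability at most $e^{-2\eps^2p}$. Greedy selection produces $e^{2\eps^2p}$ codewords, which exceeds $N$ eventually for each fixed $\eps$.

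\subsection{The Range $p\ll\log N\ll p^2$}

We claim that $\sigma_f^*\to m_f(\alpha)$ on $\G_{n,p}$ and $\sigma_f^*\to m_f(1/2)$ on $\V_{n,p}$.

For the lower bounds, apply Proposition~\ref{prop:plotkin} with $\lambda=p^{-1}\log(N/2)\to\infty$. On $\G_{n,p}$ we have $\bar S_f\to m_f(\alpha)$ by~\eqref{eq:wachter}. For the upper bounds, apply Lemma~\ref{lem:GV} to $\G_{n,p}$ and to $\U_p$. The embedding $U\mapsto Y_0U$ of $\U_p$ in $\V_{n,p}$ preserves $X$.

\subsection{The Range $p^2\ll\log N\ll np$}

We claim that $\sigma^*\to1/\sqrt2$ on $\V_{n,p}$. By concavity, $\bar S\le(\Ex\Tr X/p)^{1/2}=1/\sqrt2$, so Lemma~\ref{lem:GV} gives the upper bound.

For the lower bound, fix an integer $k\ge1$ and let $b=(1+4k)^{2p^2}$. Eventually $N\ge(2b)^k$. A Euclidean ball of radius $\sqrt p$ in real dimension at most $2p^2$ can be partitioned into at most $b$ sets of diameter at most $\sqrt p/k$.

Start from $\Cc_0=\Cc$ and $\Pi_0=0$. At step $i=1,\dots,k$, choose $Y_i\in\Cc_{i-1}$. Let $\Pi_i$ be the orthogonal projection onto the span of the columns of $Y_1,\dots,Y_i$, and let $F_i=\Pi_i-\Pi_{i-1}$, a projection of rank at most $p$. By pigeonholing the matrices $F_iZ$, choose $\Cc_i\subset\Cc_{i-1}\setminus\{Y_i\}$ with $|\Cc_i|\ge|\Cc_{i-1}|/(2b)$ such that
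\[
\|F_i(Z-Z')\|_F\le\sqrt p/k\qquad\text{for all }Z,Z'\in\Cc_i .
\]

Take $Z\in\Cc_k$. Since $\sum_i\|F_iZ\|_F^2\le p$, some $i$ has $\|F_iZ\|_F^2\le p/k$. Put $Y=Y_i$, which is different from $Z$. Both points lie in $\Cc_{i-1}$, so $\|\Pi_{i-1}(Y-Z)\|_F^2\le p/k$. Now
\[
Y^HZ=Y^H\Pi_iZ=Z^H\Pi_{i-1}Z+(Y-Z)^H\Pi_{i-1}Z+Y^HF_iZ .
\]
Thus $A$ is within Frobenius distance $2\sqrt{p/k}$ of a positive semidefinite matrix, and so is $(A+A^H)/2$. The negative eigenvalues of the latter therefore have absolute sum at most $2p/\sqrt k$. For $h\in[-1,1]$ we have $\sqrt{1+h}\ge1+\min(h,0)$. It follows that
\[
S(Y,Z)\ge\frac1{\sqrt2}\Big(1-\frac2{\sqrt k}\Big).
\]
Since $k$ is arbitrary, the claim follows. \hfill$\square$

\section{Proof of Theorem~\ref{thm:global}}\label{app:global}

We use the coordinates~\eqref{eq:chart}. By averaging over $\U_n$, for any measurable $\Omega\subset\G_{n,p}$, some rotation of a code of size $N$ has at least $N\mu(\Omega)$ points in $\Omega$. To prove~\eqref{eq:elias} we take for $\Omega$ a scaled copy of $\Bb$. Two inequalities are needed first.

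\subsection{A Matrix Inequality}

If $\|A\|\le1$ and $A=A_1+iA_2$ with $A_1,A_2$ Hermitian, then
\begin{equation}\label{eq:nuc}
\|A\|_*\ge\Tr A_1+\tfrac12\|A_2\|_F^2 .
\end{equation}
To see this, note that $A_1^2+A_2^2=(A^HA+AA^H)/2\preceq I$. Let $J=(I-A_2^2)^{1/2}$. Operator monotonicity of the square root gives $A_1\preceq J$. The matrix $J+iA_2$ is unitary, so
\[
\|A\|_*\ge\re\Tr(J-iA_2)A=\Tr A_1-\Tr(I-J)A_1+\Tr A_2^2 .
\]
Finally, $\Tr(I-J)A_1\le\Tr(I-J)J=\Tr(J-I+A_2^2)\le\frac12\Tr A_2^2$, because $J\preceq I-A_2^2/2$.

\subsection{A Scalar Inequality}

Let $\sigma\in[m(\alpha),1)$ and $0<\gamma^2<(1-\sigma)/(1-\alpha)$. Put $z_0=1-\gamma^2$ and $z=z_0+\gamma^2x$, where $x$ has law $\omega_\alpha$. Let
\[a=\Ex\sqrt z,\qquad b=\Ex z=1-\gamma^2(1-\alpha)>\sigma .\]
We claim that
\begin{equation}\label{eq:scalar}
a^2+\tfrac14\gamma^4\alpha(1-\alpha)\ge b .
\end{equation}

We first bound $z_0$. From~\eqref{eq:wachter}, with $x=x_+\xi$,
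\[
m(\alpha)-\alpha=\frac{x_+^{3/2}}{2\pi\alpha}\int_0^1\frac{\sqrt{1-\xi}}{1+\sqrt{x_+\xi}}\,d\xi .
\]
The integral is smallest at $x_+=1$, where the value $m(1/2)=2/\pi$ shows that it equals $2-\pi/2$. Hence
\[
m(\alpha)-\alpha\ge(8/\pi-2)\sqrt\alpha\,(1-\alpha)^{3/2}\ge0.54\,\alpha(1-\alpha).
\]
It follows that $z_0>(\sigma-\alpha)/(1-\alpha)\ge0.54\,\alpha$. Next put
\[
z_1=z_0+\gamma^2\alpha(2-\alpha)=\alpha(2-\alpha)+z_0(1-\alpha)^2\ge1.635\,\alpha .
\]
Since $\sqrt{0.54}+\sqrt{1.635}>2$, we have $(\sqrt{z_0}+\sqrt{z_1})^2\ge4\alpha$.

Let $z'$ equal $z_1$ with probability $1/(2-\alpha)$ and $z_0$ otherwise. It has the same mean as $z$ and the same variance, $\gamma^4\alpha^2(1-\alpha)$. Consider the quadratic polynomial that agrees with the square root at $z_0$, and agrees with it to first order at $z_1$. It lies below the square root on $[z_0,\infty)$, because the third derivative of the square root is positive. Taking expectations gives $a\ge\Ex\sqrt{z'}$. Therefore
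\[
b-a^2\le\operatorname{Var}\sqrt{z'}=\frac{\gamma^4\alpha^2(1-\alpha)}{(\sqrt{z_0}+\sqrt{z_1})^2}\le\frac{\gamma^4\alpha(1-\alpha)}4,
\]
which is~\eqref{eq:scalar}.

\subsection{Proof of~\eqref{eq:elias}}

Keep $\sigma,\gamma,a,b$ as above. If $T$ is uniform in $\gamma\Bb$, the empirical distribution of the eigenvalues of $C_T^2$ converges in probability to the law of $z$. So there is a sequence $\xi_n\to0$ for which
\[
\Omega=\Big\{Y_T:\ T\in\gamma\Bb,\ \Big|\frac{\Tr C_T}p-a\Big|\le\xi_n,\ \Big|\frac{\|T\|_F^2}p-\gamma^2(1-\alpha)\Big|\le\xi_n\Big\}
\]
has measure at least $\frac12\gamma^{2pq}$ for large $n$.

The group $\Gamma=\U_p\times\U_q$ acts by $T\mapsto VTU^H$ and preserves $\Omega$. Take two points of $\Omega$ and apply independent Haar-random elements of $\Gamma$ to them, obtaining $Y_T$ and $Y_{T'}$. Then $A=C_TC_{T'}+T^HT'$, and
\[
\Ex\Tr A=\frac{\Tr C_T\,\Tr C_{T'}}p,\qquad \Ex\|T^HT'\|_F^2=\frac{\|T\|_F^2\,\|T'\|_F^2}q .
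\]
Multiplying $T'$ by a uniform phase changes neither its law nor $C_{T'}$. Averaging over this phase gives $\Ex\|A_2\|_F^2\ge\frac12\Ex\|T^HT'\|_F^2$. By~\eqref{eq:nuc} and~\eqref{eq:scalar},
\[
\Ex\,S(Y_T,Y_{T'})\ge a^2+\tfrac14\gamma^4\alpha(1-\alpha)-o(1)\ge b-o(1),
\]
uniformly in the two starting points.

Fix $\lambda$ with $\eta(\lambda)<b-\sigma$. By Proposition~\ref{prop:plotkin}(a), for large $n$ a code with $\sigma(\Cc)\le\sigma$ has fewer than $2e^{\lambda p}$ points in $\Omega$. Hence $N(\sigma)\le4e^{\lambda p}\gamma^{-2pq}$. Letting $n\to\infty$, and then $\gamma^2\to(1-\sigma)/(1-\alpha)$, proves~\eqref{eq:elias}.

\subsection{Small Radii}

The preceding argument is not uniform as $\sigma\to1$, so we treat small radii directly, by the method of Rankin~\cite{Rankin}. Let $\Cc$ have kissing radius $\sqrt{\rho p}$, put $\rho'=2\rho/(1+10\rho)<1/5$, and let
\[
\Omega=\{Y_T:\|T\|_F^2\le\rho'p,\ \|T\|^2\le5\rho'\}.
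\]
By~\eqref{eq:opnorm}, $\mu(\Omega)\ge\frac12c_{n,p}(\rho'p)^{pq}$ for all large $n$, uniformly in $\rho$.

For $y\in[0,1]$ we have $2-2\sqrt{1-y}\le y+y^2$. Thus the points of $\Omega$ satisfy
\[
\|Y_T-Y_0\|_F^2\le\rho'(1+5\rho')p\le2\rho p .
\]
Distinct codewords in $\Omega$ satisfy $\|Y_T-Y_{T'}\|_F^2\ge2p(1-S)\ge4\rho p$. The corresponding vectors $Y_T-Y_0\in\mathbb R^{2np}$ therefore have pairwise nonpositive inner products, so there are at most $4np+1$ of them. By~\eqref{eq:flat}, the density of $\Cc$ is at most
\begin{equation}\label{eq:small}
(8np+2)\Big(\frac{1+10\rho}2\Big)^{pq}.
\end{equation}

\subsection{Proof of~\eqref{eq:global}}

Take densest codes. It suffices to treat subsequences along which $\sigma(\Cc)\to\sigma\in[0,1]$ and $n^{-2}\log N\to R\in[0,\infty]$.

If $R=0$, then $\sigma\ge\alpha$ by~\eqref{eq:rankin}. The claim follows from~\eqref{eq:kiss}, \eqref{eq:flat} and~\eqref{eq:flatexp}.

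If $R>0$, then $\sigma\ge m(\alpha)$ by Proposition~\ref{prop:plotkin}(a). Suppose first that $\sigma<1$, and put $\rho=(1-\sigma)/2$. Applying~\eqref{eq:elias} at values decreasing to $\sigma$ gives $R\le\alpha(1-\alpha)\log(\rho_1/\rho)$. By~\eqref{eq:flat}, \eqref{eq:flatexp} and~\eqref{eq:E},
\[
\limsup n^{-2}\log\Delta_N\le\alpha(1-\alpha)\log(\rho_1/\rho)-E_\alpha(\rho)=-E_\alpha(\rho_1).
\]

If $\sigma=1$, then~\eqref{eq:small} bounds this upper limit by $-\alpha(1-\alpha)\log2$. The inequality $\log t\le t-1$ gives $\alpha^2\log\alpha+(1-\alpha)^2\log(1-\alpha)\le-\alpha(1-\alpha)$. Hence $E_\alpha(\rho_1)\le\alpha(1-\alpha)\log2$, which completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

The lower bounds follow from Lemma~\ref{lem:GV}, applied to $\U_p$ in part (b). The bound on $N_f(m-\eps)$ follows from Proposition~\ref{prop:plotkin}, with $\lambda$ a large constant times $\eps^{-1}\log(1/\eps)$. It remains to prove the upper bounds at positive rate.

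\subsection{A Spectral Bound}

We recall the harmonic analysis of $\G_{n,p}$~\cite{JC,Roy}. The space $L^2(\G_{n,p})$ is a multiplicity-free sum of irreducible spaces $\mathcal H_\pi$, indexed by partitions $\pi$ with at most $p$ parts. The sum of those with $|\pi|\le k$ has dimension $d_k\le\binom{n^2+k}k$. For the metric $d_g$, the Laplace eigenvalue on $\mathcal H_\pi$ is $4\sum_i\pi_i(\pi_i+n+1-2i)$. By Chebyshev's sum inequality this is at least $4|\pi|(n-p)\ge2n|\pi|$.

We identify an invariant kernel with the zonal function obtained by fixing one argument at $Y_0$. Each $\mathcal H_\pi$ contains a real zonal function $\zeta_\pi$ of unit norm with $\zeta_\pi(Y_0)=(\dim\mathcal H_\pi)^{1/2}$. A continuous zonal function is positive definite exactly when its coefficients in this basis are nonnegative.

The following is the spectral argument of~\cite{Bachoc}, for a general kernel. Let $K$ be continuous, zonal and positive definite. Suppose a nonzero real $\phi$ in the span of the $\zeta_\pi$ with $|\pi|\le k$ satisfies $\int K\phi^2d\mu\ge\Lambda\int\phi^2d\mu$, where $\Lambda>0$. Then any code on whose distinct pairs $K\le\Lambda/2$ has size
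\begin{equation}\label{eq:spectral}
N\le2K(Y_0)\,d_k/\Lambda .
\end{equation}

Indeed, the symmetric matrix with entries $\int K\zeta_\pi\zeta_{\pi'}d\mu$, for $|\pi|,|\pi'|\le k$, is entrywise nonnegative. By the Perron--Frobenius theorem, its largest eigenvalue $\Lambda'\ge\Lambda$ has a nonnegative unit eigenvector. Let $\psi$ be the corresponding function, which is positive definite. Then $K\psi=\Lambda'\psi+\psi'$, where $\psi'$ is positive definite and involves only $|\pi|>k$. The function
\[
\Phi=(K-\Lambda/2)\psi^2=(\Lambda'-\Lambda/2)\psi^2+\psi\psi'
\]
is positive definite, has mean at least $\Lambda/2$, and is nonpositive on distinct pairs of codewords. Also $\Phi(Y_0)\le K(Y_0)d_k$ by the Cauchy--Schwarz inequality. Delsarte's bound $N\le\Phi(Y_0)/\int\Phi\,d\mu$ gives~\eqref{eq:spectral}.

\subsection{Grassmann Manifold and Unitary Group}

Put $\tau=48\eps/\alpha$ and assume $\tau\le1/2$. Write a generic subspace as the graph of $W\in\C^{q\times p}$. In this coordinate, $\mu$ has density proportional to $\det(I+W^HW)^{-n}$. The image of $\mu$ under $W\mapsto e^{-\tau}W$ is therefore $\phi_0^2\mu$, where
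\[
\phi_0=e^{\tau pq}\prod_{i=1}^p\big(1+(e^{2\tau}-1)\sin^2\theta_i\big)^{-n/2}
\]
and the angles are measured from $Y_0$.

This map replaces each $x_i$ by $x_i/(x_i+e^{-2\tau}(1-x_i))\ge x_i+\tau x_i(1-x_i)$. We have $f'\ge1/3$ and $\int x(1-x)\,d\omega_\alpha=\alpha(1-\alpha)^2\ge\alpha/4$. Under $\phi_0^2\mu$, the overlap $S_f(Y_0,\cdot)$ thus converges in probability to a number that is at least $m+\alpha\tau/12=m+4\eps$. So the set $\mathcal E=\{S_f\ge m+3\eps\}$ satisfies $\|\phi_01_{\mathcal E}\|_2\to1$.

The derivative of $\log\phi_0$ in each angle is at most $\frac n2(e^{2\tau}-1)\le2\tau n$ in absolute value. The ordered list of angles is $1$-Lipschitz for $d_g$, so $\int|\nabla\phi_0|^2d\mu\le4\tau^2n^2p$. Let $k=\lceil16\tau^2n^2\rceil$, and let $\phi$ be the projection of $\phi_0$ onto the spaces with $|\pi|\le k$. The eigenvalue bound gives
\[
\|\phi_0-\phi\|_2^2\le\frac{4\tau^2n^2p}{2nk}\le\frac1{16}.
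\]
Hence $\|\phi\|_2\le1$, and $\|\phi1_{\mathcal E}\|_2\ge1/2$ for large $n$.

Fix $\lambda$ with $\eta(\lambda)\le\eps$ and take $K=K_\lambda$ from~\eqref{eq:K}. By~\eqref{eq:approx}, $K\ge e^{\lambda p(m+2\eps)}$ on $\mathcal E$, so we may take $\Lambda=\frac14e^{\lambda p(m+2\eps)}$. On distinct pairs of a code with $\sigma_f(\Cc)\le m+\eps$ we have $K\le e^{\lambda p(m+\eps)}$, which is at most $\Lambda/2$ for large $n$. By~\eqref{eq:spectral},
\[
N_f(m+\eps)\le8e^{\lambda p}\binom{n^2+k}k=\exp\big(O(\tau^2\log(1/\tau))\,n^2\big).
\]

The map $U\mapsto\frac1{\sqrt2}\binom IU$ from $\U_n$ to $\G_{2n,n}$ preserves $X$. The bound for $\U_n$ therefore follows from the case $\alpha=1/2$.

\subsection{Stiefel Manifold}

Let $\Cc\subset\V_{n,p}$ have size $N$ and $\sigma(\Cc)\le2/\pi+\eps$. Fix $\lambda\ge15$ with $\eta(\lambda)\le\eps$. By~\eqref{eq:defect}, any $2e^{\lambda p}$ or more codewords include two with $D\le400\eps$. Consider a maximal subset containing no such pair. One of its members, $Y$, has $D(Y,Z)\le400\eps$ for at least $\frac12Ne^{-\lambda p}$ codewords $Z$.

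For each of these, let $U_Z\in\U_p$ be a unitary polar factor of $Y^HZ$. Then
\[
\|Z-YU_Z\|_F^2=2p-2\|Y^HZ\|_*\le2pD(Y,Z)\le800\eps p .
\]
By the triangle inequality for the nuclear norm,
\[
S(U_Z,U_{Z'})\le S(Z,Z')+\sqrt{800\eps}\le2/\pi+30\sqrt\eps .
\]
For small $\eps$ the matrices $U_Z$ are therefore distinct and form a code in $\U_p$. Part (a), with $30\sqrt\eps$ in place of $\eps$, gives $\log N\le O(\eps\log(1/\eps))\,p^2$ for large $p$. \hfill$\square$

\end{document}
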